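\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Stability thresholds of higher-family gap solitons of a super-Tonks-Girardeau gas in a deep periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear stability of gap solitons of every family in the lower part of the band gaps of a deep one-dimensional lattice. The results hold for the super-Tonks-Girardeau gas and for a wide class of repulsive nonlinearities. The stability of the soliton with $n$ nodes is proved to be governed by $n$ explicit $2\times2$ matrices. Every family with $n\ge1$ has a window of oscillatory instability that does not close as the lattice deepens. The growth rate of the responsible mode peaks at $\sqrt{n(n+1)}\,E_r/\hbar$, where $E_r$ is the recoil energy, whatever the equation of state. At strong coupling the exact threshold is found in closed form for all $n$. It decreases strictly from $0.429E_r$ to $E_r/8$, whereas the nodeless family is stable over a fixed fraction of the gap. In a deep lattice, the ranking of the families suggested by earlier numerical work is therefore reversed.
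\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical lattices give access to one-dimensional (1D) Bose gases with interactions of either sign and of almost any strength. A sudden switch from strong repulsion to strong attraction turns the Tonks-Girardeau gas into the super-Tonks-Girardeau (STG) gas, a long-lived excited phase \cite{Astra,Haller}. Its equation of state is known from the Bethe ansatz \cite{Chen}. In the local-density approximation it leads to a nonlinear Schr\"odinger equation with an effectively repulsive nonlinearity.

In a periodic potential this equation supports gap solitons (GSs), localized waves whose chemical potential lies in a gap of the linear spectrum. Each linear Bloch band gives rise to a family of GSs concentrated in one well. We number the bands by $n=0,1,\dots$. The GSs from band $n$ have $n$ nodes in the well and form the $(n+1)$th family.

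Xu, Jing, Luo and Liu \cite{Xu} studied the first four families of the STG gas numerically. They concluded that GSs are stable near the bottom of each gap, that this stable region is wider for higher families, and that a deeper lattice enlarges it. At their largest depth they found the fourth family stable throughout its gap.

More is known for the cubic equation. Oscillatory instabilities were traced to resonances between bands in Ref.~\cite{PSK}, and were computed for the first family in Ref.~\cite{Kizin}. The second family was found numerically to be unstable above a threshold \cite{MM,ZLW}. Two works are closest to ours. Zezyulin, Alfimov, Konotop and P\'erez-Garc\'ia \cite{Zez} described small excited states of a harmonic trap by $2\times2$ matrices coupling the levels $n\pm k$. They also found instability windows numerically in weakly anharmonic traps. Martikainen \cite{Mart} obtained an instability of $p$-band condensates ($n=1$) in a three-mode model, caused by pair scattering into the two neighboring bands. We take this mechanism from these papers. They leave open whether it is exact for GSs of the full equation, whether it acts in every band, and how its threshold depends on the band.

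In this paper we answer these questions for deep lattices. We prove a stability criterion for all families, with no truncation of the equation (Theorem~\ref{T1}). We show that every higher family has an instability window, at every STG coupling (Theorem~\ref{T2}). At strong coupling we find the exact threshold for every $n$ and prove that it decreases with $n$ (Theorem~\ref{T3}).

The paper is organized as follows. Section~\ref{S2} introduces the model. Section~\ref{S3} constructs the GSs, proves the three theorems and discusses the role of the lattice depth. Section~\ref{S4} extends the instability to high-order GSs, and Sec.~\ref{S5} is a summary.

\section{Model equation}\label{S2}

We use the dimensionless equation of Ref.~\cite{Xu}, with energies in units of $8E_r$ and the origin at the bottom of a well:
\begin{equation}\label{nls}
i\psi_t=H\psi+F(|\psi|^2)\psi,\qquad H=-\tfrac12\partial_x^2-v\cos x .
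\end{equation}
For the STG gas, $F$ is a positive constant times $\partial_\rho(\rho^3R)$, where \cite{Chen,Xu}
\[
R=\frac{1+0.075\gamma+0.013\gamma^2+0.001\gamma^3}{1+0.227\gamma+0.034\gamma^2+0.004\gamma^3},\qquad \gamma=\frac{|c|}{\rho},
\]
and $c$ is the interaction constant. (We read $p_3$ in Ref.~\cite{Xu} as $p$, as the Tonks-Girardeau limit requires.)

Put $W(\rho)=\rho F'(\rho)$. Our general results assume only that $F\in C^2(0,\infty)$ is positive and that, for some constant $\Lambda$,
\begin{equation}\label{F}
\Lambda^{-1}F\le W\le\Lambda F,\qquad 0\le\rho W'\le\Lambda F .
\end{equation}
This includes all powers $F=\rho^\sigma$ with $\sigma>0$.

\begin{lemma}\label{L1}
The STG nonlinearity satisfies \eqref{F} with $\Lambda$ independent of $c$.
\end{lemma}

\begin{proof}
With $t=10\rho/|c|$, partial fractions give
\[
1-R=\frac{1.52t^2+2.1t+3}{t^3+2.27t^2+3.4t+4}=\sum_{j=1}^3c_jq_j,\qquad q_j=\frac{a_j}{t+a_j}.
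\]
To three decimals, $a_1=1.669$, $a_{2,3}=0.301\pm1.519i$, $c_1=0.535$ and $c_{2,3}=0.108\mp0.185i$. Hence $\sum|c_j|<0.97$. Also $|q_j|\le1$, because ${\rm Re}\,a_j>0$.

Since $\rho\,\partial_\rho q_j=q_j^2-q_j$, the functions $F$, $W$ and $\rho W'$ equal the same positive multiple of $\rho^2$ times, respectively,
\[
3-\sum c_j(q_j^2+2q_j),\quad 6-\sum c_j(2q_j^3+2q_j^2+2q_j),\quad 12-\sum c_j(6q_j^4+2q_j^3+2q_j^2+2q_j).
\]
Each expression lies between $0.03$ and $1.97$ times its first term.
\end{proof}

Let $\omega=\sqrt v$ be the well frequency and $y=\sqrt\omega\,x$. Then
\[
H=-v+\omega K,\qquad K=-\tfrac12\partial_y^2+\omega\bigl[1-\cos(y/\sqrt\omega)\bigr]\ge0 ,
\]
and the period is $\ell=2\pi\sqrt\omega$. All integrals and norms refer to $y$, and $h_m$ denotes the normalized Hermite functions.

Let $E_m$ be the top of band $m$, $\Delta_m$ its width and $P_m$ its spectral projection. For fixed $m$ and $v\to\infty$, the classical asymptotics of the Mathieu equation \cite{DLMF} give
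\begin{equation}\label{bands}
E_m=-v+(m+\tfrac12)\omega-\frac{2m^2+2m+1}{32}+O(\omega^{-1}),
\end{equation}
and $\Delta_m$ is exponentially small in $\omega$.

Band $m$ has a real orthonormal Wannier basis $w_m(y-j\ell)$, $j\in\mathbb Z$, with $w_m\to h_m$ in $L^2$. We recall the standard argument. Let $e$ be $h_m$ cut off smoothly to the central cell. Its translates have disjoint supports, and $\|(K-m-\frac12)e\|\to0$. So the map $(a_j)\mapsto P_m\sum_j a_je(y-j\ell)$ is within $o(1)$ of the isometry $(a_j)\mapsto\sum_j a_je(y-j\ell)/\|e\|$. Its polar part commutes with translations. It is onto the band because each Bloch fiber is one-dimensional. This gives the basis.

Since $\|u'\|^2\le2\langle u,Ku\rangle$, the maps $P_m:L^2\to H^1$ are uniformly bounded. In particular $w_m\to h_m$ uniformly as well.

We shall use the following localization property. If functions $X$ converge uniformly to a bounded function that vanishes at infinity, then
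\begin{equation}\label{loc}
\bigl\|X\,(P_m-|w_m\rangle\langle w_m|)\bigr\|\to0 .
\end{equation}
Indeed, it suffices to treat the indicator function of $|y|<L$. The squared Hilbert--Schmidt norm is then at most $\int_{|y|>\ell-L}w_m^2$, which tends to zero.

\section{Gap solitons and their stabilities}\label{S3}

\subsection{The general features of gap solitons}

Fix $n\ge0$ and write $h=h_n$. We seek solutions $\psi=e^{-i\mu t}\Phi$ with $\mu=E_n+\delta$ in the region
\begin{equation}\label{reg}
v\ge1/\kappa,\qquad \Delta_n/\kappa\le\delta\le\kappa\omega ,
\end{equation}
where $\kappa$ is a small constant. This region starts exponentially close to the band and covers a fixed fraction of the gap. The symbol $o(\cdot)$ refers to $\kappa\to0$. Constants $C$ do not depend on $v$ or $\delta$, and depend on $F$ only through $\Lambda$.

Define the amplitude $A>0$ and the normalized nonlinearities $f,g$ by
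\begin{equation}\label{amp}
\int F(A^2h^2)h^2=\delta,\qquad f(t)=\frac{F(A^2t)}{\delta},\qquad g(t)=\frac{W(A^2t)}{\delta}.
\end{equation}
By \eqref{F}, $A$ is unique. On bounded intervals $f,g\le Ct^{1/\Lambda}$ and $f',g'\le Cf/t$. So the admissible $f$ and $g$ are bounded and equicontinuous there. Along any sequence of parameters we may therefore pass to a subsequence on which they converge locally uniformly. Note also that $\int f(h^2)h^2=1$ and that $\beta=\int g(h^2)h^2$ lies in $[\Lambda^{-1},\Lambda]$.

The next lemma is a continuation from the anticontinuum limit, in the spirit of Refs.~\cite{PSM,FS}.

\begin{lemma}\label{L2}
For small $\kappa$ there is a real GS $\Phi=A\varphi$, with $\varphi$ unique in an $H^1$ ball of fixed radius about $w_n$. It satisfies $\varphi=h+o(1)$ in $L^2\cap L^\infty$. The operator $L_+=H-\mu+(F+2W)(\Phi^2)$ is invertible, and $\chi=\delta L_+^{-1}\varphi$ equals $h/(2\beta)+o(1)$ in $L^2$.
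\end{lemma}

\begin{proof}
The stationary equation reads $\varphi-G[f(\varphi^2)\varphi]=0$, with $G=\delta(\mu-H)^{-1}$. By the spectral theorem,
\[
\|G-P_n\|_{L^2\to H^1}\le C(\Delta_n/\delta+\delta/\omega)=o(1).
\]
By \eqref{loc} and \eqref{amp}, the left side of the equation is $o(1)$ in $H^1$ at $\varphi=w_n$. Its derivative there is
\[
1-G\,(f+2g)(w_n^2)=1-|w_n\rangle\langle(f+2g)(h^2)h|+o(1).
\]
The rank-one term has trace $1+2\beta+o(1)$, so the derivative has a uniformly bounded inverse. The derivative is also uniformly continuous in $\varphi$ on bounded sets of $H^1$. The contraction principle now gives $\varphi$.

Finally, $L_+=(H-\mu)[1-G(f+2g)(\varphi^2)]$. Hence $[1-G(f+2g)(\varphi^2)]\chi=-G\varphi=-w_n+o(1)$, which gives the last claim.
\end{proof}

\subsection{The stabilities of the different families}

Insert $\psi=e^{-i\mu t}(\Phi+z_+e^{-i\Omega t}+z_-^*e^{i\Omega^*t})$ into \eqref{nls} and linearize. This gives $\mathcal Hz=\Omega z$ for $z=(z_+,z_-)$, where
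\[
\mathcal H=\mathcal H_0+\mathcal V,\qquad \mathcal H_0=\sigma_3(H-\mu),\qquad
\mathcal V=\begin{pmatrix}F+W&W\\-W&-F-W\end{pmatrix}_{\rho=\Phi^2}.
\]
The GS is called \emph{stable} if the spectrum of $\mathcal H$ is real, and \emph{unstable} otherwise.

The operator $\sigma_3\mathcal H$ is self-adjoint, and $\|\mathcal V\|\le C\delta$. Since $\mathcal V$ decays at infinity, it is relatively compact, so any nonreal spectrum consists of eigenvalues. Exchanging $z_+$ and $z_-$ maps $\Omega$ to $-\Omega$.

For $0\le k\le n$, with $F$ and $W$ now evaluated at $A^2h^2$, define
\begin{equation}\label{ub}
u_\pm=\int(F+W)h_{n\pm k}^2,\qquad b=\int Wh_{n+k}h_{n-k},\qquad s=\delta+\frac{k^2}{16},
\end{equation}
\[
D=u_++u_--2s,\qquad M_k=\begin{pmatrix}u_+-s&b\\-b&s-u_-\end{pmatrix},\qquad \Omega_k=\frac{E_{n+k}-E_{n-k}}2 .
\]
The matrix $M_k$ does not depend on $v$. If $|D|<2|b|$, its eigenvalues are nonreal. If $|D|>2|b|$, they are
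\[
\zeta_\pm=\tfrac12(u_+-u_-)\pm\tfrac12\,{\rm sgn}(D)\sqrt{D^2-4b^2}.
\]
The eigenvector $(\alpha_+,\alpha_-)$ of $\zeta_\pm$ then satisfies $|\alpha_\mp|\le(2|b|/|D|)\,|\alpha_\pm|$.

\begin{theorem}\label{T1}
Given $n$, $\Lambda$ and $\varepsilon>0$, there is $\kappa>0$ such that the following holds in the region \eqref{reg}.

(a) If $2|b|-|D|\ge\varepsilon s$ for some $k\in\{1,\dots,n\}$, the GS is unstable. The operator $\mathcal H$ has an eigenvalue $\Omega_k+\zeta_*+o(s)$, where $\zeta_*$ is either eigenvalue of $M_k$.

(b) The GS is stable if each $k\in\{1,\dots,n\}$ satisfies one of the conditions
\[
{\rm(i)}\ \ D+2|b|\le-\varepsilon s,\qquad\quad {\rm(ii)}\ \ D-2|b|\ge\varepsilon s\ \text{ and }\ |\zeta_\pm\mp s|\ge\varepsilon s .
\]
In particular, the first family ($n=0$) is stable throughout \eqref{reg}.
\end{theorem}

When $D>2|b|$, we have $\zeta_+\le u_+-s$ and $\zeta_-\ge s-u_-$. So the second requirement in (ii) holds whenever $u_\pm\le(2-\varepsilon)s$.

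\begin{proof}
We argue by contradiction along a sequence with $\kappa\to0$, passing to subsequences freely.

\emph{Reduction.} Let $0\le k\le n$ and $\Pi={\rm diag}(P_{n+k},P_{n-k})$. By \eqref{bands},
\[
\|(\mathcal H_0-\Omega_k+s\sigma_3)\Pi\|=o(s).
\]
For $k=0$ this uses $\Delta_n=o(\delta)$. Let $\Omega=\Omega_k+\zeta$ with $\zeta=O(s)$. Since $s=o(\omega)$, the operator $\mathcal H_0-\Omega$ has an inverse of norm $O(1/\omega)$ on the range of $1-\Pi$.

Suppose that $\|z\|=1$ and $(\mathcal H-\Omega)z=o(s)$. Then $(1-\Pi)z=O(s/\omega)=o(1)$. Write
\[
P_{n\pm k}z_\pm=\alpha_\pm w_{n\pm k}+r_\pm,\qquad r_\pm\perp w_{n\pm k}.
\]
The vectors $r_\pm$ describe the empty wells. By Lemma~\ref{L2} and \eqref{loc}, $\Pi\mathcal V\Pi$ acts only on $\alpha=(\alpha_+,\alpha_-)$, up to an error $o(\delta)$. Its matrix elements are given by \eqref{ub} to the same accuracy. Applying $\Pi$ to the equation therefore gives
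\begin{equation}\label{red}
(M_k-\zeta)\alpha=o(s),\qquad(\zeta\pm s)\,r_\pm=o(s).
\end{equation}

\emph{Instability.} Under the hypothesis of (a), $|{\rm Im}\,\zeta_*|\ge\varepsilon s/2$. Fix $0<\varepsilon'<\varepsilon/4$. On the circle $|\zeta-\zeta_*|=\varepsilon's$, both $M_k-\zeta$ and $\zeta\pm s$ have inverses of order $1/s$. There \eqref{red} forces $z=o(1)$, which contradicts $\|z\|=1$. Hence $\|(\mathcal H-\Omega)z\|\ge s\|z\|/C$ for all $z$ and all $\Omega$ on the corresponding circle.

Suppose the closed disk contained no spectrum. By the maximum principle for the resolvent, the same bound would hold at its center $\Omega_*=\Omega_k+\zeta_*$. Now let $\alpha$ be a unit eigenvector of $M_k$ for $\zeta_*$, and put
\[
z^0=(\alpha_+w_{n+k},\alpha_-w_{n-k}),\qquad z=z^0-(\mathcal H_0-\Omega_*)^{-1}(1-\Pi)\mathcal Vz^0 .
\]
Then $z-z^0=O(\delta/\omega)$, and
\[
(\mathcal H-\Omega_*)z=\Pi(\mathcal H-\Omega_*)z^0+\mathcal V(z-z^0)=o(s).
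\]
This contradicts the bound. As $\varepsilon'$ is arbitrary, (a) follows.

\emph{Stability.} Let $\Omega$ be a nonreal eigenvalue with ${\rm Re}\,\Omega\ge0$ and with unit eigenvector $z$. The number $\Omega\langle z,\sigma_3z\rangle=\langle z,\sigma_3\mathcal Hz\rangle$ is real, so
\begin{equation}\label{null}
\|z_+\|^2=\|z_-\|^2=\tfrac12 .
\end{equation}
The second row of the eigenvalue equation gives $\|(\mu-H-\Omega)z_-\|\le C\delta$. So $\Omega$ is within $C\delta$ of the spectrum of $\mu-H$. Since ${\rm Re}\,\Omega\ge0$, it follows that $\Omega=\Omega_k+O(s)$ for some $0\le k\le n$. Thus \eqref{red} applies.

Suppose $k\ge1$. The sets $\{\zeta_+,-s\}$ and $\{\zeta_-,s\}$ are at distance at least $s/C$ from each other. In case (ii) this is immediate. In case (i) it follows from
\[
\zeta_+\le\tfrac12(u_+-u_-)\le\zeta_-,\qquad \tfrac12|u_+-u_-|\le s+\tfrac12D\le(1-\tfrac12\varepsilon)s,
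\]
together with $|\zeta_+-\zeta_-|\ge\varepsilon s$. So $\zeta$ stays away from one of the two sets, say the second. By \eqref{red}, $r_-=o(1)$, and $\alpha$ is within $o(1)$ of a multiple of the eigenvector of $\zeta_+$. Hence $\|z_-\|\le(1-1/C)\|z_+\|+o(1)$, which contradicts \eqref{null}. The other case is symmetric.

Suppose $k=0$. We have the exact relations $\mathcal H(\varphi,-\varphi)=0$ and $\mathcal H(\chi,\chi)=\delta(\varphi,-\varphi)$. Since $\Omega\ne0$, the vector $\sigma_3z$ is orthogonal to $(\varphi,-\varphi)$, and then also to $(\chi,\chi)$. That is,
\[
\langle\varphi,z_++z_-\rangle=\langle\chi,z_+-z_-\rangle=0 .
\]
Lemma~\ref{L2} gives $\alpha=o(1)$, so $\|r_\pm\|^2\to\frac12$. Then \eqref{red} requires both $\zeta/\delta\to-1$ and $\zeta/\delta\to1$, which is impossible.
\end{proof}

We next show that case (a) occurs in every higher family. For $n\ge1$ put
\[
B(\delta)=\frac1{2n(n+1)}\int W(A^2h^2)\,(y^2h^2-h'^2),\qquad B_\pm=\frac{(\sqrt{n+1}\pm\sqrt n)^2}{8}.
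\]
The integrand changes sign many times. The sign of $B$ is fixed by the following inequality. Its proof compares successive arches of $h$, in the manner of Sturm and Sonin.

\begin{lemma}\label{L3}
Let $n\ge1$, and let $g$ be continuous, nondecreasing and nonconstant on $[0,\max h^2]$. Then $\int g(h^2)(y^2h^2-h'^2)>0$.
\end{lemma}

\begin{proof}
By parity it suffices to integrate over $y>0$. Put $\lambda=2n+1$, so that $h''=(y^2-\lambda)h$. Since $h$ decays, $hh'<0$ wherever $y>0$ and $y^2\ge\lambda$. If $y_\nu$ are the zeros of $h$, then
\[
S(y):=-\frac{h'}{yh}=1-\sum_{\nu=1}^n\frac1{y^2-y_\nu^2},
\]
which increases strictly between its poles. The zeros of $hh'$ therefore cut $(0,\infty)$ into consecutive intervals $J_1,\dots,J_N$. On $J_i$ the modulus $|h|$ moves monotonically between $0$ and a maximum $T_i$. On all intervals but the last, $y^2<\lambda$. Define
\[
\gamma_i=\frac{\int_{J_i}g(h^2)h'^2}{\int_{J_i}h'^2},\qquad m_i=\int_{J_i}(y^2h^2-h'^2).
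\]

\emph{One interval.} We have $S<0$ where $|h|$ rises and $S>0$ where it falls. In both cases $y^2h^2/h'^2=S^{-2}$ is a strictly increasing function of $|h|$ on $J_i$. Chebyshev's integral inequality with weight $h'^2$ gives
\begin{equation}\label{cheb}
\int_{J_i}g(h^2)(y^2h^2-h'^2)\ge\gamma_im_i .
\end{equation}

\emph{Successive intervals.} Parametrize $J_i$ by $t=|h|$, writing $y=\eta_i(t)$ and $h'^2=V_i(t)$. Then $V_i'=2t(\eta_i^2-\lambda)$, so $V_i$ decreases if $i<N$. Also, $\gamma_i$ is the mean of $g(t^2)$ with weight $\sqrt{V_i}\,dt$ on $(0,T_i)$. To prove $\gamma_i\le\gamma_{i+1}$, it suffices to show that $T_i\le T_{i+1}$ and that $V_{i+1}/V_i$ increases on $(0,T_i)$.

Suppose the two intervals meet at a zero of $h$. Then $V_{i+1}-V_i$ vanishes at $t=0$ and increases, because $\eta_{i+1}>\eta_i$. Both claims follow.

Suppose they meet at a maximum of $|h|$. Then $T_i=T_{i+1}$, and
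\[
V_j(t)=\int_t^{T_i}2\tau\,[\lambda-\eta_j(\tau)^2]\,d\tau,\qquad j=i,\ i+1 .
\]
Here $\eta_i$ increases and $\eta_{i+1}$ decreases. On the range where $\eta_{i+1}^2<\lambda$, the ratio of the two integrands increases, and hence so does $V_{i+1}/V_i$. For smaller $t$, $V_{i+1}$ increases while $V_i$ decreases. This proves both claims again.

In particular $T_N=\max|h|$, so \eqref{cheb} is strict for $i=N$.

\emph{Summation.} The differential equation gives
\[
y^2h^2-h'^2=-\tfrac12\bigl[y\{h'^2+(\lambda-y^2)h^2\}+hh'\bigr]'.
\]
At the left end of each $J_i$ we have $hh'=0$ and $y^2<\lambda$. Hence $\sum_{j\ge i}m_j\ge0$, with equality for $i=1$. Summation by parts yields
\[
\sum_i\gamma_im_i=\sum_{i\ge2}(\gamma_i-\gamma_{i-1})\sum_{j\ge i}m_j\ge0 .
\]
Together with \eqref{cheb}, this proves the lemma.
\end{proof}

\begin{theorem}\label{T2}
Let $n\ge1$ and let $F$ satisfy \eqref{F}. Then $\delta/C\le B(\delta)\le C\delta$, so the continuous function $B$ crosses the whole interval $(B_-,B_+)$.

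Given $\varepsilon>0$, for small $\kappa$ and in the region \eqref{reg}, the GS is stable if $\delta\le1/C$. It is unstable if $B_-+\varepsilon\le B(\delta)\le B_+-\varepsilon$. In that window there is an eigenvalue with ${\rm Re}\,\Omega=\omega+O(1)$ and
\begin{equation}\label{rate}
{\rm Im}\,\Omega=\tfrac12\sqrt{(B-B_-)(B_+-B)}+o(1).
\end{equation}
The leading term has maximum $\sqrt{n(n+1)}/8$, independently of $v$ and $F$.
\end{theorem}

\begin{proof}
The ratio $B/\delta$ is a continuous linear functional of $g$. The admissible $g$ have compact closure in $C[0,\max h^2]$. Every member of this closure is nondecreasing, vanishes at $0$ and has $\beta\ge1/\Lambda$. Lemma~\ref{L3} therefore gives the bounds on $B$. Since $u_\pm,|b|\le C\delta$, condition (i) of Theorem~\ref{T1} holds for small $\delta$.

To evaluate $M_1$, introduce
\[
p=yh+h'=\sqrt{2n}\,h_{n-1},\qquad r=yh-h'=\sqrt{2(n+1)}\,h_{n+1}.
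\]
These satisfy
\begin{equation}\label{pr}
p'=yp-2nh,\quad r'=-yr+2(n+1)h,\quad p+r=2yh,\quad p-r=2h'.
\end{equation}
Hence $(hp)'=p^2-2nh^2$ and $(hr)'=2(n+1)h^2-r^2$. Also $W(p-r)=h\,\partial_yF(A^2h^2)$. Multiply the last identity by $p$ or by $r$ and integrate by parts. This gives
\[
\int(F+W)p^2-2n\delta=\int Wpr=\int(F+W)r^2-2(n+1)\delta .
\]
These identities express the existence of Kohn's dipole mode in a harmonic well; compare Ref.~\cite{Zez}. Since $\int Wpr=2n(n+1)B$, for $k=1$ we obtain
\begin{equation}\label{kohn}
u_+=\delta+nB,\qquad u_-=\delta+(n+1)B,\qquad b=\sqrt{n(n+1)}\,B .
\end{equation}
Thus $D=(2n+1)B-\frac18$ and $4b^2-D^2=(B-B_-)(B_+-B)$. Theorem~\ref{T1}(a) gives \eqref{rate}. The maximum is $(B_+-B_-)/4=\sqrt{n(n+1)}/8$.
\end{proof}

\subsection{The thresholds at strong coupling}

For large $|c|$, the regime of the stability study in Ref.~\cite{Xu}, the nonlinearity becomes $F=a\rho^2$. In this case the thresholds can be found exactly. Define
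\begin{equation}\label{thr}
I_n=\frac{\int h_n^6}{\int h_0^6},\qquad Q_n=\sum_{j=0}^{n-1}\Bigl(\frac{I_j}{I_n}-1\Bigr),\qquad
\delta_n^\pm=\frac{n(n+1)\,(\sqrt{n+1}\pm\sqrt n)^2}{8Q_n}.
\end{equation}

\begin{theorem}\label{T3}
Let $n\ge1$ and $\varepsilon>0$. Let $F=a\rho^2$, or let $F$ be the STG nonlinearity with $\delta\le\kappa c^2$. For small $\kappa$, the following holds in the region \eqref{reg}.

(a) The GS is stable for $\delta\le\delta_n^--\varepsilon$ and unstable for $\delta_n^-+\varepsilon\le\delta\le\delta_n^+-\varepsilon$.

(b) For $n=1,2,3$ it is stable again for $\delta\ge\delta_n^++\varepsilon$.

Moreover, the thresholds $\delta_n^-$ decrease strictly with $n$ and tend to $1/64$.
\end{theorem}

For the three higher families considered in Ref.~\cite{Xu}, the values are as follows. The last two columns are in recoil energies.
\[
\begin{array}{c|cc|c|cc}
n&I_n&Q_n&\delta_n^\pm&8\delta_n^-&8\delta_n^+\\\hline
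1&5/9&4/5&\frac5{16}(3\pm2\sqrt2)&0.429&14.6\\
2&11/27&20/11&\frac{33}{80}(5\pm2\sqrt6)&0.333&32.7\\
3&2165/6561&6384/2165&\frac{2165}{4256}(7\pm4\sqrt3)&0.292&56.7
\end{array}
\]
We first derive the properties of $I_n$ that the proof needs. Put $Y_n=\int h^4pr\big/\int h_0^6$.

\begin{lemma}\label{L4}
We have $Y_n=Q_nI_n$ and
\begin{equation}\label{rec}
(n+1)^3(I_n-I_{n+1})=n^3(I_{n-1}-I_n)+\tfrac49(2n+1)I_n\qquad(n\ge0).
\end{equation}
For $n\ge1$,
\begin{equation}\label{ratio}
\frac{6n-1}{6n+3}\le\frac{I_n}{I_{n-1}}<1 .
\end{equation}
\end{lemma}

The numbers $27^nI_n=1,15,297,6495,\dots$ form a known Ap\'ery-like sequence \cite{ASZ}. We prove the recurrence directly.

\begin{proof}
Put $m=n+1$ and $[i,j]=\int p^ir^jh^{6-i-j}\big/\int h_0^6$. Thus $[0,0]=I_n$ and $[1,1]=Y_n$. Integrating the derivative of $p^ir^jh^{6-i-j}$ and using \eqref{pr} gives, for $i+j=1,3,5$,
\begin{equation}\label{ibp}
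(3-j)[i+1,j]+(i-3)[i,j+1]=2ni\,[i-1,j]-2mj\,[i,j-1].
\end{equation}
These relations are invariant under exchanging the two slots together with $n\leftrightarrow m$. The cases $(1,0)$, $(3,0)$, $(2,1)$, $(3,2)$, $(4,1)$ and $(5,0)$ read
\begin{align*}
3[2,0]&=2Y_n+2nI_n,&[4,0]&=2n[2,0],\\
2[3,1]&=[2,2]+4nY_n-2m[2,0],&[4,2]&=6n[2,2]-4m[3,1],\\
2[5,1]&=8n[3,1]-2m[4,0]-[4,2],&3[6,0]&=10n[4,0]-2[5,1].
\end{align*}
Substituting each into the next gives
\[
9[6,0]=8n(5n^2+3nm+m^2)I_n+(m-n)\{8(m+n)Y_n-6[2,2]\}.
\]
Add the mirror identity for $9[0,6]$, so that the last term cancels. Since $[6,0]=8n^3I_{n-1}$ and $[0,6]=8m^3I_{n+1}$, we obtain
\[
n^3I_{n-1}+m^3I_{n+1}=(2n+1)(n^2+n+\tfrac59)I_n ,
\]
which is \eqref{rec}.

For $n\ge1$, the case $(3,0)$ says that $\int h_n^4h_{n-1}^2=\int h_n^2h_{n-1}^4$. Write this common value as $Z_n\int h_0^6$. The case $(1,0)$ gives $Y_n=n(3Z_n-I_n)$. Its mirror image at level $n-1$ gives $Y_{n-1}=n(3Z_n-I_{n-1})$. Therefore
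\begin{equation}\label{Y}
Y_n-Y_{n-1}=n(I_{n-1}-I_n),\qquad Y_0=0,
\end{equation}
and summation yields $Y_n=Q_nI_n$.

The upper bound in \eqref{ratio} follows from \eqref{rec} by induction. The lower bound is an equality for $n=1$. If it holds for $n$, then \eqref{rec} gives
\[
m^3\Bigl(1-\frac{I_{n+1}}{I_n}\Bigr)\le\frac{4n^3}{6n-1}+\frac49(2n+1)=\frac{4m^3}{6n+9}-\frac{4n(n-1)}{9(2n+3)(6n-1)} .
\]
So it holds for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Monotonicity and limit.} Put
\[
\theta_n=(2n+1)I_n-Y_n,\qquad t_n=\frac{\theta_n}{(2n+1)I_n},\qquad \xi_n=\frac{2\sqrt{n(n+1)}}{2n+1},\qquad X_n=\xi_n^{-2}+\xi_n^{-1}.
\]
Then \eqref{thr} becomes
\begin{equation}\label{dX}
\delta_n^-=\frac1{32X_n(1-t_n)} .
\end{equation}
By \eqref{Y} and \eqref{ratio},
\[
d_n:=\theta_n-\theta_{n-1}=(3n+1)I_n-(3n-1)I_{n-1}>0 .
\]
Here $\theta_0=1$, $d_1=2/9$ and $d_2=2/27$. So $\theta_n\ge11/9$ and $0<t_n<1$ for $n\ge1$. In terms of $d_n$, the recurrence \eqref{rec} reads
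\[
\frac{(n+1)^3d_{n+1}}{3n+4}=\frac{n^3d_n}{3n-1}-\frac{2(2n+1)I_n}{9(3n+4)(3n-1)} .
\]
Since $n^2(3n+4)<(n+1)^2(3n-1)$, the sequence $nd_n$ decreases. Hence $d_n\le4/(27n)$ for $n\ge2$.

The bound \eqref{ratio} also gives
\begin{equation}\label{grow}
(2n+1)I_n-(2n-1)I_{n-1}\ge\tfrac23I_{n-1}.
\end{equation}
For $n\ge2$ we have $I_n\le11/27$, and therefore
\[
t_{n-1}-t_n\ge\frac{\frac23\theta_{n-1}-(2n-1)d_n}{(4n^2-1)I_n}\ge\frac{22/27-8/27}{(4n^2-1)\,11/27}>\frac1{4n^2-1}.
\]
From $\xi_n^{-2}=1+1/[4n(n+1)]$ we get $X_n>2$ and $0<X_{n-1}-X_n\le3/[4n(n^2-1)]$. Thus, for $n\ge2$,
\[
X_n(1-t_n)-X_{n-1}(1-t_{n-1})>\frac2{4n^2-1}-\frac3{4n(n^2-1)}>0 .
\]
By \eqref{dX}, $\delta_n^-$ decreases strictly.

Iterating \eqref{grow} gives $(2n+1)I_n\ge n^{1/3}/C$, while $\theta_n=O(\log n)$. So $t_n\to0$, $X_n\to2$ and $\delta_n^-\to1/64$.

\emph{Part (a) for $F=a\rho^2$.} Here $W=2F$, and Lemma~\ref{L4} gives $B=\delta Q_n/[n(n+1)]$. So $B=B_\pm$ exactly at $\delta=\delta_n^\pm$, and Theorem~\ref{T2} gives the instability. For $\delta\le\delta_n^--\varepsilon$, the pair $k=1$ satisfies condition (i) of Theorem~\ref{T1}.

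It remains to show that no pair $2\le k\le n$ becomes unstable earlier. By \eqref{ratio}, $I_j/I_{j-1}\ge j/(j+1)$. Hence $I_{n-k}/I_n\le(n+1)/(n-k+1)\le k+1$. The H\"older and Cauchy--Schwarz inequalities give
\[
u_+\le3\delta\Bigl(\frac{I_{n+k}}{I_n}\Bigr)^{1/3}\le3\delta,\qquad u_-\le3\delta(k+1)^{1/3}\le\tfrac94k\delta,\qquad|b|\le\tfrac23\sqrt{u_+u_-}.
\]
Therefore
\[
D+2|b|\le\bigl(1+\tfrac94k+2\sqrt{3k}\bigr)\delta-\frac{k^2}8\le(21\delta-1)\frac{k^2}8 .
\]
Since $\delta_n^-\le\delta_2^-<1/21$, condition (i) holds for these pairs too.

\emph{Part (b) for $F=a\rho^2$.} For $k=1$, \eqref{kohn} gives $D>2|b|$ when $\delta>\delta_n^+$. It also gives $u_\pm\le(1+Q_n/n)\delta$, and $Q_n/n<1$ for $n\le3$.

For the other pairs, the integrals \eqref{ub} follow from the moments $(2j-1)!!/6^j$ of $y^{2j}$ with respect to the normalized weight $e^{-3y^2}$:
\[
\begin{array}{c|ccc|c}
(n,k)&u_+/\delta&u_-/\delta&b/\delta&D>2|b|\text{ for}\\\hline
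(2,2)&35/33&15/11&4/(11\sqrt6)&\delta>3.93\\
(3,2)&2447/2165&621/433&564/(433\sqrt{30})&\delta>5.64\\
(3,3)&4475/3897&2511/2165&28/(433\sqrt5)&\delta>4.50
\end{array}
\]
We have $\delta_2^+>4.08$ and $\delta_3^+>7.08$, and every $u_\pm/\delta$ is below $2$. As $D-2|b|$ is affine in $\delta$, condition (ii) holds with a uniform margin for all $\delta\ge\delta_n^++\varepsilon$.

\emph{The STG nonlinearity.} Here $F/c^2$ is a function of $\rho/|c|$, so $f$ and $g$ depend only on $\delta/c^2$. As $\delta/c^2\to0$, they converge locally uniformly to their values for $F=a\rho^2$. The ratios $u_\pm/\delta$ and $b/\delta$ converge with them. All the inequalities used above have margins proportional to $s$, so they persist.
\end{proof}

\subsection{The effects of the periodic potential}

The gap above band $n$ has width $\omega+O(1)$, and the first family is stable over a fixed fraction of it. For a higher family, the stable interval next to the band ends at a distance of the order of $E_r$, however deep the lattice is. Its share of the gap tends to zero like $v^{-1/2}$. At strong coupling it is also strictly narrower for each successive family. The ranking proposed in Ref.~\cite{Xu} is thus reversed in deep lattices. In particular, no family with $n\ge1$ is stable throughout its gap when $v$ is large.

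The same conclusion can be stated for the particle number $N=\int\Phi^2dx\simeq A^2v^{-1/4}$. For $F=a\rho^2$, the instability sets in at
\[
N\simeq\Bigl(\frac{\delta_n^-}{a\int h_n^6}\Bigr)^{1/2}v^{-1/4}.
\]
Deepening the lattice therefore lowers the particle number at which a higher-family GS first becomes unstable.

The stabilization by depth reported in Ref.~\cite{Xu} does survive in one sense. If $\delta$ is kept at a small fixed fraction of the gap, it eventually exceeds $\delta_n^+$. At strong coupling the first four families are then stable, by Theorems~\ref{T1} and \ref{T3}(b).

\section{Composition relationship}\label{S4}

High-order GSs can be built by placing GSs in several wells. This composition relation was observed in Refs.~\cite{ZLW,Xu} and analyzed for power nonlinearities in Refs.~\cite{AA,FS}. We show that the composed states inherit the instability, whatever their signs.

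\begin{proposition}
Let $\mathcal J$ be a finite nonempty set of wells and let $\sigma_j=\pm1$ for $j\in\mathcal J$. For small $\kappa$, depending also on the size of $\mathcal J$, there is a stationary solution $\Phi=A\varphi$ in the region \eqref{reg} with
\[
\varphi=\sum_{j\in\mathcal J}\sigma_jh(y-j\ell)+o(1)\quad\text{in }L^2\cap L^\infty .
\]
Theorem~\ref{T1}(a) holds for this solution. In particular, it is unstable in the windows of Theorems~\ref{T2} and \ref{T3}, with the growth rate \eqref{rate}.
\end{proposition}

\begin{proof}
Since $\ell\to\infty$, the functions $f(\varphi^2)$ and $g(\varphi^2)$ are uniformly close to sums of translates of $f(h^2)$ and $g(h^2)$. Apply \eqref{loc} at each occupied well, and repeat the proof of Lemma~\ref{L2} starting from $\sum_j\sigma_jw_n(y-j\ell)$. The rank-one term becomes a term of rank $|\mathcal J|$ with matrix $(1+2\beta)\mathbb 1+o(1)$, so the derivative is again invertible. This gives $\varphi$.

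The operator $\mathcal V$ depends only on $\varphi^2$. The reduction \eqref{red} therefore contains one copy of $M_k$ for each occupied well. The instability argument then applies unchanged, with $z^0$ placed in any one of these wells.
\end{proof}

\section{Summary}\label{S5}

We have proved a linear stability criterion for GSs of every family in a deep lattice, valid for the STG gas at any coupling. The anharmonicity of the well and the repulsive nonlinearity together produce an instability window in every higher family. High-order GSs inherit this window. At strong coupling the threshold is $\delta_n^-$ of Eq.~\eqref{thr}. It decreases from $0.429E_r$ to $E_r/8$ as the family index grows. For the first four families the stability diagram in the region \eqref{reg} is complete, apart from arbitrarily small neighborhoods of the thresholds.

The results concern the spectrum of the linearized equation and are asymptotic in the lattice depth. We have not computed $\kappa$, so they do not by themselves decide the numerical data of Ref.~\cite{Xu} at $v=10$ and $v=50$. They also leave out the exponentially thin layer at the band edge and the part of the gap with $\delta>\kappa\omega$.

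\end{document}
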